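\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\fcal}{\mathcal{F}}

\title{Noise thresholds for reliable computation\\ with unknown failure rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp noise thresholds for reliable computation by formulas were obtained under the assumption that all gates fail with the same probability. Unger showed that, for two-input gates, the threshold drops when only an upper bound on the failure probabilities is given. We prove that for every odd fan-in $k\ge 3$ it does not drop, and that computation remains efficient. At any noise bound below the threshold of Hajek--Weller and Evans--Schulman, every circuit can be simulated with polynomial size and a constant-factor increase in depth, whatever the individual failure rates are. For two-input formulas we prove that reliable computation is impossible above $3/2-\sqrt2$, and that this is the exact threshold if the leaves may be functions of boundedly many variables.
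\end{abstract}

\section{Introduction}

\paragraph{Background}
In von Neumann's model of unreliable computation~\cite{vN56}, each gate of a Boolean circuit independently outputs the wrong bit with probability $\eps$. Computation is \emph{reliable} if every Boolean function can be computed with error at most some fixed $\delta<1/2$. Two questions arise:
\begin{itemize}
\item \emph{Threshold.} For which $\eps$ is reliable computation possible with gates of fan-in $k$?
\item \emph{Overhead.} Below the threshold, how much size and depth does reliability cost?
\end{itemize}
For formulas, the threshold is $\beta_3=1/6$ when $k=3$, by Hajek and Weller~\cite{HW91}. Evans and Schulman~\cite{ES03} found the threshold $\beta_k$ for all odd $k$. For $k=2$ it is $\beta_2=(3-\sqrt7)/4\approx 0.08856$, by Evans and Pippenger~\cite{EP98} and Unger~\cite{Un08}. Below these thresholds, depth grows only by a constant factor.

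\paragraph{Inexact failure rates}
The constructions behind these results use the fact that all gates are \emph{equally} bad. Hajek and Weller state their tightness result for a failure probability that is constant and precisely known. A more natural guarantee is that each gate fails with its own unknown probability, which is \emph{at most} $\eps$.

The difference is real. Unger~\cite{Un10} proved that there is a constant $\alpha_2<\beta_2$ such that two-input formulas cannot compute reliably when the failure rates are chosen adversarially in $[0,\alpha_2]$. Thus improving some of the gates can ruin a computation. This leaves the problem of finding the thresholds under unknown rates, and in particular of deciding whether $1/6$ and the other values $\beta_k$ survive. To our knowledge, no such threshold has been determined for any fan-in.

\paragraph{Our contributions}
We solve the problem for every odd fan-in $k\ge3$. The threshold is still $\beta_k$, and the depth overhead is still a constant factor at every noise level below it. Moreover, every circuit has a reliable simulation of polynomial size in this whole range. The main work is in the efficiency, since formulas of exponential size can be obtained by a short argument (Remark~\ref{rem:exp}).

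For fan-in two we prove impossibility above $3/2-\sqrt2\approx0.08579$. This is the exact threshold when each leaf may be a noiseless function of a bounded number of variables. Without that allowance we obtain only the upper bound. Section~\ref{sec:results} contains the formal statements and Section~\ref{sec:overview} outlines the proofs.

\paragraph{Further related work}
Noise models more general than von Neumann's were studied, for sufficiently small noise, by Pippenger~\cite{Pi85,Pi89}. For upper bounds on the noise tolerated by general circuits, see~\cite{ES99}. Shutty, Wootters and Hayden~\cite{SWH20} relate reliable computation to amplification when the behavior of the gates is fixed and random mixtures of circuits are allowed. Tan, Ho and Chuang~\cite{THC23} compare denoising and computation thresholds over larger alphabets.

\subsection{Definitions}

\noindent\textbf{Circuits.}
A \emph{circuit of fan-in $k$} is a directed acyclic graph with a designated output. Its sources are labeled by variables or constants. Its other nodes are \emph{gates}, each computing an arbitrary Boolean function of at most $k$ inputs. The \emph{size} is the number of nodes, and the \emph{depth} is the largest number of gates on a path. A \emph{formula} is a circuit whose graph is a tree. Its sources are called \emph{leaves}, and a variable may label many of them.

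\begin{definition}[Unknown Failure Rates]
Let $0<\eps<1/2$. A \emph{profile} assigns a number $\eps_w\in[0,\eps]$ to each gate $w$. Under a profile, the output of each gate $w$ is flipped with probability $\eps_w$, independently of everything else. Sources are noiseless. A circuit \emph{$(\eps,\delta)$-computes} $f$ if, for every input $x$ and every profile, it outputs $f(x)$ with probability at least $1-\delta$.
\end{definition}

This is the model of~\cite{Un10}. The profile may depend on the circuit and on $x$, but not on which gates actually fail.

\begin{definition}[Encoded Formula]
An \emph{$r$-encoded formula} is a formula in which each leaf is labeled by an arbitrary Boolean function of at most $r$ variables, evaluated without noise.
\end{definition}

Ordinary formulas are $1$-encoded. Throughout, we put
\[
\rho=1-2\eps,\qquad \nu(E)=\max\{E,\ \eps+\rho E\}.
\]
If the value of a gate $w$ before the flip is wrong with probability $E$, its output is wrong with probability $E+\eps_w(1-2E)\le\nu(E)$. The function $\nu$ is increasing and $1$-Lipschitz.

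\medskip\noindent\textbf{Majority.}
Let $k\ge3$ be odd. For $y\in[-1,1]^k$, let $\Maj(y)$ be the expected majority of $k$ independent signs with means $y_1,\dots,y_k$. This function is multilinear, and $\partial_i\Maj(y)$ is the probability that the signs other than the $i$th sum to zero. Put $F(z)=\rho\,\Maj(z,\dots,z)$. Then
\[
F'(z)=\rho A_k(1-z^2)^{(k-1)/2},\qquad A_k=\frac{k}{2^{k-1}}\binom{k-1}{(k-1)/2}.
\]
The Evans--Schulman threshold is
\[
\beta_k=\frac12-\frac1{2A_k}.
\]
If $\eps<\beta_k$, then $F$ is increasing and strictly concave on $[0,1]$, with $F(0)=0$, $F'(0)>1$ and $F(1)<1$. So it has a unique fixed point $b_*\in(0,1)$, and the iterates of any $z\in(0,b_*)$ increase to $b_*$. We write $\delta_k(\eps)=(1-b_*)/2$. This is the limiting error of a deep tree of majority gates that all fail with probability $\eps$.

\subsection{Results}\label{sec:results}

\begin{theorem}[Main Result: Odd Fan-In]\label{thm:odd}
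Let $k\ge3$ be odd, $0<\eps<\beta_k$ and $\delta_k(\eps)<\delta<1/2$. There is $K=K(k,\eps,\delta)$ with the following property. If $f$ has a noiseless circuit of fan-in $2$, size $S$ and depth $d\ge1$, then $f$ is $(\eps,\delta)$-computed by
\begin{enumerate}
\item[(i)] a formula of fan-in $k$ and depth at most $Kd$;
\item[(ii)] a circuit of fan-in $k$, depth at most $Kd$ and size at most $S^K$.
\end{enumerate}
\end{theorem}

By formula balancing~\cite{Sp71}, part (i) also turns any formula into a reliable formula of polynomial size.

The range of $\eps$ is sharp for formulas. It is proved in~\cite{HW91} for $k=3$, and in~\cite{ES03} for all odd $k$, that if every gate fails with probability exactly $\eps>\beta_k$, then for each $\delta<1/2$ some function has no formula of fan-in $k$ with error at most $\delta$. The constant profile is one of our profiles, so we obtain the following.

\begin{corollary}
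For every odd $k\ge3$, the threshold for reliable computation by formulas of fan-in $k$ with unknown failure rates is $\beta_k$. In particular, it is $1/6$ for $k=3$.
\end{corollary}

\begin{theorem}[Main Result: Fan-In Two]\label{thm:two}
Let $\alpha=3/2-\sqrt2$.
\begin{enumerate}
\item[(i)] Let $\alpha<\eps<1/2$, $0<\delta<1/2$ and $r\ge1$. There is $n_0=n_0(\eps,\delta,r)$ such that every function $(\eps,\delta)$-computed by an $r$-encoded formula of fan-in $2$ depends on at most $n_0$ variables.
\item[(ii)] Let $0<\eps<\alpha$. There are $r$, $K$ and $\delta<1/2$ such that every function with a noiseless circuit of fan-in $2$ and depth $d\ge1$ is $(\eps,\delta)$-computed by an $r$-encoded formula of fan-in $2$ and depth at most $Kd$.
\end{enumerate}
\end{theorem}

With $r=1$, part (i) shows that the constant in Unger's theorem can be any number above $3/2-\sqrt2$.

\subsection{Proof Overview}\label{sec:overview}

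\paragraph{The difficulty}
The classical scheme alternates between computing one gate and restoring its output with majority gates. Near the threshold, a restored wire may have error $a$ close to $1/2$. An AND of two such wires can be wrong with probability $2a-a^2>1/2$, and restoration then amplifies the wrong value. For $k=3$ this happens once $\eps>(2-\sqrt2)/4\approx0.146$. The constructions of~\cite{HW91,ES03} use a special gate in which nearly equal input errors compensate for one another. With unknown rates, one input may be almost random while another is perfect, and this compensation is lost.

\paragraph{Near-unanimity}
We use only the restoring step. Iterating it gives a gadget with $N$ inputs that works when $N-1$ of them carry the right bit with the usual error and the last one is arbitrary. Its guarantee only needs upper bounds on the errors, so better gates cannot hurt it.

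\paragraph{Tuples of gates}
At each level of the given circuit, we maintain \emph{every Boolean function of every $N$ nodes} computed so far. A function of $N$ nodes at the next level depends on at most $2N$ current nodes. By the interpolation argument of Baker and Pixley~\cite{BP75}, it can be assembled from functions of $N$ current nodes using only the near-unanimity gadget. The same error bound is therefore recovered at each level, in constant depth. The first level is built from the noiseless variables.

\paragraph{Sharing wires}
For polynomial size, values must be reused, which destroys independence. Following von Neumann, we carry each value on a bundle of wires. We show that a deep majority tree almost forgets the particular values on its input bundle, uniformly over profiles. Many trees can then read the same bundle and serve as independent sources.

\paragraph{Fan-in two}
For impossibility we use Pippenger's reduction to a variable that occurs only far from the output~\cite{Pi88}. As in~\cite{HW91,Un08}, we then show that a measure of signal strength decays. Our measure is the smallest log-odds ratio that the adversary can arrange between two inputs. The constant $3/2-\sqrt2$ comes from a cubic with a double root.

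\section{Odd Fan-In}\label{sec:odd}

We prove Theorem~\ref{thm:odd} in this section. Sections~\ref{sec:nu} and~\ref{sec:tuples} apply to any fan-in and are used again in Section~\ref{sec:two}.

\subsection{Near-Unanimity Gadget}\label{sec:nu}

Fix $a_0,a_1\in(0,1/2]$. The \emph{error} of a random bit with respect to a target $v\in\{0,1\}$ is the probability that it differs from $v$. The bit is \emph{accurate for $v$} if its error is at most $a_v$.

A \emph{gadget} is a formula whose leaves receive random bits. These bits are always independent of the failures inside the gadget. All statements about gadgets are meant to hold for every profile.

\begin{definition}[Restoring Gadget]\label{def:restoring}
A gadget $B$ with $\ell\ge3$ leaves is \emph{restoring with slack $s>0$} if the following holds for all $v\in\{0,1\}$ and $D\ge0$. Suppose the leaves are independent, one of them has error at most $a_v+D$, and the others are accurate for $v$. Then the output has error at most
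\[
a_v-s+D/2.
\]
\end{definition}

Suppose such a gadget is given. Let $h=\lceil\log_2(1/s)\rceil$, and let $U$ be the complete tree made of $h$ levels of copies of $B$. It has $N=\ell^h$ leaves.

\begin{proposition}[Near-Unanimity]\label{prop:nu}
If the leaves of $U$ are independent and all but at most one are accurate for $v$, then the output is accurate for $v$.
\end{proposition}

\begin{proof}
Every subtree that avoids the exceptional leaf has an accurate output, by Definition~\ref{def:restoring} with $D=0$. Follow the path from the exceptional leaf to the root. Let $D_j\ge0$ be the amount by which the error exceeds $a_v$ after $j$ copies of $B$. Then $D_0\le1$ and $D_j\le\max\{0,D_{j-1}/2-s\}$. Hence $D_j\le\max\{0,2^{-j}-s\}$ for $j\ge1$, and $D_h=0$.
\end{proof}

\subsection{Simulating Tuples of Gates}\label{sec:tuples}

Put $r=N$. The next lemma is the Baker--Pixley argument~\cite{BP75}, applied to the noisy gadget $U$.

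\begin{lemma}[Interpolation]\label{lem:bp}
There is a constant $K_0$, depending only on $U$, with the following property. For every $\psi:\{0,1\}^{2r}\to\{0,1\}$ there is a gadget of depth at most $K_0$ such that:
\begin{enumerate}
\item each leaf is labeled by a function $\varphi:\{0,1\}^{2r}\to\{0,1\}$ that depends on at most $r$ coordinates;
\item for every $z$, if the leaves are independent and each leaf labeled $\varphi$ is accurate for $\varphi(z)$, then the output is accurate for $\psi(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonempty $P\subseteq\{0,1\}^{2r}$ we build a gadget $\tau_P$ that satisfies the first condition, and the second for all $z\in P$. We use induction on $|P|$.

Suppose $|P|<N$. Some set of at most $|P|-1$ coordinates distinguishes all points of $P$. Indeed, as long as two points are not distinguished, we can add a coordinate on which they differ, and this increases the number of distinct restrictions. So a function $\varphi$ of at most $r$ coordinates agrees with $\psi$ on $P$. Let $\tau_P$ be a single leaf labeled $\varphi$.

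Suppose $|P|\ge N$. Partition $P$ into sets $P_1,\dots,P_N$, each of size at least $\lfloor|P|/N\rfloor\ge|P|/(2N)$, and let
\[
\tau_P=U(\tau_{P\setminus P_1},\dots,\tau_{P\setminus P_N}).
\]
The $N$ arguments have disjoint leaves and gates, so they are independent. A point $z\in P$ lies in exactly one $P_i$. All arguments other than the $i$th are therefore accurate for $\psi(z)$, and Proposition~\ref{prop:nu} applies.

Take $P=\{0,1\}^{2r}$. Each round multiplies the size of the set by at most $1-1/(2N)$, so there are $O(N^2)$ rounds.
\end{proof}

Let $C$ be a noiseless circuit of fan-in $2$, size $S$ and depth $d$ that computes $f$. Let $V_t$ be the set of its nodes of depth at most $t$, viewed as functions of the input $x$. Define
\[
\fcal_t=\bigl\{\varphi(g_1,\dots,g_r)\ :\ g_1,\dots,g_r\in V_t,\ \ \varphi:\{0,1\}^r\to\{0,1\}\bigr\}.
\]
Every member of $\fcal_0$ depends on at most $r$ variables. Also $f\in\fcal_d$ and
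\begin{equation}\label{eq:count}
|\fcal_t|\le2^{2^r}S^r.
\end{equation}

\begin{proposition}[Simulation Step]\label{prop:step}
Let $j\ge1$ and $u\in\fcal_{t+j}$. There is a gadget $T_{u,j}$ of depth at most $K_0j$, with leaves labeled by members of $\fcal_t$, that has the following property. For every $x$, if the leaves are independent and each is accurate for the value of its label at $x$, then the output is accurate for $u(x)$.
\end{proposition}

\begin{proof}
Each node of $V_{t+1}$ is a function of at most two nodes of $V_t$. So any $u\in\fcal_{t+1}$ has the form $\psi(g_1,\dots,g_{2r})$ with all $g_i\in V_t$. Apply Lemma~\ref{lem:bp} to $\psi$ and substitute the $g_i$ into the leaf labels. Each label involves at most $r$ of the $g_i$, so it belongs to $\fcal_t$. This proves the case $j=1$. For larger $j$, iterate, attaching a separate copy of the appropriate gadget to each leaf.
\end{proof}

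\subsection{Majority and the First Level}

For the rest of Section~\ref{sec:odd}, let $k,\eps,\delta$ be as in Theorem~\ref{thm:odd}. Choose $a$ with $\delta_k(\eps)<a<\delta$, and put
\[
a_0=a_1=a,\qquad b=1-2a\in(0,b_*),\qquad s=\frac{F(b)-b}{2}>0.
\]

\begin{proposition}[Majority Restores]\label{prop:maj}
A single $k$-input majority gate is restoring with slack $s$.
\end{proposition}

\begin{proof}
The probability that the majority is wrong is increasing in each input error, and affine in each. If all input errors equal $a$, this probability is $E=(1-\Maj(b,\dots,b))/2<1/2$, and
\[
\nu(E)=\frac{1-F(b)}2=a-s.
\]
Raising one input error by $D$ raises $E$ by $D$ times the probability that the other $k-1$ inputs are tied. The probability of a tie is at most $2^{-(k-1)}\binom{k-1}{(k-1)/2}\le1/2$. The claim follows since $\nu$ is increasing and $1$-Lipschitz.
\end{proof}

We now fix $U$, $N$ and $r$ to be those obtained from this gadget.

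\begin{proposition}[First Level]\label{prop:base}
There is a constant $K_1$ such that every function of $j$ variables is $(\eps,a)$-computed by a formula of fan-in $k$ and depth at most $K_1j$.
\end{proposition}

\begin{proof}
Choose $p$ so that the $p$th iterate of $F$ at $\rho b$ is at least $b$. We use induction on $j$, the case of a constant being trivial.

Given $u$, take formulas for its restrictions to $x_j=0$ and $x_j=1$. Feed them, together with $x_j$, to a three-input gate that outputs the one selected by $x_j$. The variable $x_j$ is noiseless, so the result has error at most $\nu(a)=(1-\rho b)/2$ with respect to $u(x)$.

A majority gate whose independent inputs have errors at most $(1-z)/2$, with $z>0$, has error at most $(1-F(z))/2$. So a complete majority tree of depth $p$, applied to separate copies of the formula just built, has error at most $(1-b)/2=a$. We may take $K_1=p+1$.
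\end{proof}

\begin{remark}\label{rem:exp}
Applied to all $n$ variables, Proposition~\ref{prop:base} already shows that reliable computation is possible below $\beta_k$. But it gives depth of order $n$ and exponential size, even for simple functions. We use it only with $j\le r$.
\end{remark}

\subsection{Sharing Wires}

This subsection is needed only for part (ii) of Theorem~\ref{thm:odd}. We begin with an inequality for the majority function.

\begin{lemma}\label{lem:euler}
For all $y\in[b,1]^k$,
\[
\sum_{i=1}^k y_i\,\partial_i\Maj(y)\le(1-b^k)\,\Maj(y).
\]
\end{lemma}

\begin{proof}
The function $H(y)=\Maj(y)-\sum_iy_i\partial_i\Maj(y)$ is multilinear. Consider a point of $\{0,1\}^k$ with $j$ ones, and let $W$ be a sum of $k-j$ independent uniform signs. Since $k$ is odd, $W\ne\pm j$. By symmetry, at this point,
\[
H=\P[|W|<j]-j\,\P[W=j-1].
\]
This is zero if $j=0$. If $j\ge1$, each of the $j$ values $-(j-1),-(j-3),\dots,j-1$ has probability at least $\P[W=j-1]$, so $H\ge0$. If $j=k$, then $H=1$.

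Multilinear interpolation now gives $H(y)\ge\prod_iy_i$ on $[0,1]^k$. On $[b,1]^k$ this is at least $b^k\ge b^k\Maj(y)$.
\end{proof}

\begin{proposition}[Variance of a Majority Tree]\label{prop:var}
Consider a complete majority tree of depth $j\ge1$ whose leaves are independent and accurate for $v$. Let $\sigma=1$ if the output is $v$ and $\sigma=-1$ otherwise, and let $Y=\E[\sigma\mid\text{\rm leaves}]$. Then
\[
\E Y\ge b+2s,\qquad \var\,Y\le(1-b^k)^j/b.
\]
\end{proposition}

\begin{proof}
Define $Y_w$ in the same way at every node $w$, and let $\mu_w=\E Y_w$. By Proposition~\ref{prop:maj}, $\mu_w\ge b$ at all nodes and $\mu_w\ge b+2s$ at all gates.

Let $w$ be a gate with inputs $1,\dots,k$, and put $\rho_w=1-2\eps_w\in(0,1]$. The variables $Y_1,\dots,Y_k$ are independent, and
\[
Y_w=\rho_w\Maj(Y_1,\dots,Y_k),\qquad \mu_w=\rho_w\Maj(\mu_1,\dots,\mu_k).
\]
Suppose that $\var\,Y_i\le c\mu_i$ for each $i$. We apply the Efron--Stein inequality, and use that $\partial_i\Maj$ is multilinear with values in $[0,1]$:
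\begin{align*}
\var\,Y_w
&\le\rho_w^2\sum_i\E\bigl[\partial_i\Maj(Y_1,\dots,Y_k)^2\bigr]\,\var\,Y_i\\
&\le\rho_w^2\,c\sum_i\mu_i\,\partial_i\Maj(\mu_1,\dots,\mu_k)\\
&\le c\,(1-b^k)\,\mu_w.
\end{align*}
The last line is Lemma~\ref{lem:euler}. At the leaves we can take $c=1/b$, and the result follows by induction.
\end{proof}

\begin{proposition}[Refreshing]\label{prop:refresh}
There is a constant $K_2$ such that, for every $0<\gamma\le1/4$, there is a gadget $R$ of depth at most $K_2\log_2\log_2(1/\gamma)$ with the following property. Suppose its leaves are independent and accurate for $v$. Then, with probability at least $1-\gamma$ over the leaf values, the conditional error of the output given these values is at most $a$.
\end{proposition}

\begin{proof}
Call a node \emph{bad} if its conditional error given the leaf values exceeds $a$. In the notation above, this means $Y<b$. By Proposition~\ref{prop:var} and Chebyshev's inequality, there is a constant $j_0$ such that the root of a majority tree of depth $j_0$ is bad with probability at most $p_0=1/(2N^2)$.

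Place $j$ levels of copies of $U$ on top of disjoint trees of this kind. Given the leaf values, the inputs of a copy of $U$ are independent. By Proposition~\ref{prop:nu}, its output can be bad only if two of its inputs are bad. The events that the inputs are bad depend on disjoint sets of leaves, so they are independent too.

Let $p_i$ be the largest probability of being bad after $i$ levels. Then $p_{i+1}\le N^2p_i^2$, and so $N^2p_j\le2^{-2^j}$. Take $j=\lceil\log_2\log_2(1/\gamma)\rceil$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:odd}}

\begin{proof}[Proof of part (i)]
Take the gadget $T_{f,d}$ of Proposition~\ref{prop:step}, whose leaves are labeled by members of $\fcal_0$. Replace each leaf by a separate copy of the formula that Proposition~\ref{prop:base} provides for its label. The resulting formula has error at most $a<\delta$ and depth at most $K_0d+K_1r$.
\end{proof}

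\begin{proof}[Proof of part (ii)]
Implied constants depend only on $k,\eps,\delta$. Let $L=\lceil\log_2\log_2(4S)\rceil$. If $d\le L$, the formula from part (i) has size $k^{O(L)}=S^{O(1)}$ and we are done.

Otherwise, choose $0=t_0<t_1<\dots<t_J=d$ with $t_j-t_{j-1}\le L$ and $J=\lceil d/L\rceil$. Let $\gamma=\gamma_0S^{-r-2}$, where $\gamma_0\le1/4$ is a constant chosen below. Let $R$ be the gadget of Proposition~\ref{prop:refresh}. Its number of leaves $M$ is at most a fixed power of $\log_2(1/\gamma)$.

\medskip\noindent\emph{Construction.}
Stage $j$ contains a bundle of $M$ wires for each $u\in\fcal_{t_j}$.
\begin{itemize}
\item In stage $0$, each wire is the output of its own copy of the formula from Proposition~\ref{prop:base}.
\item In stage $j\ge1$, each wire in the bundle of $u$ is the output of its own copy of $T_{u,t_j-t_{j-1}}$. Each leaf of that copy, with label $u'\in\fcal_{t_{j-1}}$, is fed by its own copy of $R$. That copy of $R$ reads the $M$ wires of the bundle of $u'$ in stage $j-1$.
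\end{itemize}
The output is one wire of the bundle of $f$ in stage $J$.

By \eqref{eq:count} and $J\le S$, the number $Q$ of copies of $R$ satisfies
\[
Q\le2^{2^r}S^{r+1}Mk^{K_0L}.
\]
Hence $\gamma Q\le\gamma_0S^{-1}(\log_2(S/\gamma_0))^{O(1)}$, with an exponent that does not depend on $\gamma_0$. We fix $\gamma_0$ so that $\gamma Q\le\delta-a$ for all $S$. The circuit then has size $S^{O(1)}$. Each stage has depth $O(L)$, so the total depth is $O(JL)=O(d)$.

\medskip\noindent\emph{Correctness.}
Fix $x$ and a profile. Let $Z_j$ be the values of all nodes in stages $0,\dots,j$, and let $Z_{-1}$ be empty. For $j\ge1$, let $G_j$ be the event that every copy of $R$ in stage $j$ has conditional error at most $a$ given $Z_{j-1}$. Here the target of a copy that reads the bundle of $u'$ is $u'(x)$. This event is determined by $Z_{j-1}$. Let $G_0$ be the whole space.

Condition on a value of $Z_{j-1}$ for which $G_j$ holds. We claim that the bundle wires of stage $j$ are then independent and accurate. For $j=0$ this is Proposition~\ref{prop:base}. For $j\ge1$, the copies of $R$ in stage $j$ have fixed inputs and disjoint sets of gates. So they are independent, and they are accurate by $G_j$. Different bundle wires use disjoint gadgets, and the claim follows from Proposition~\ref{prop:step}.

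Under the same conditioning, Proposition~\ref{prop:refresh} shows that each copy of $R$ in stage $j+1$ violates $G_{j+1}$ with probability at most $\gamma$. Therefore
\[
\P[G_J^c]\le\sum_{j=0}^{J-1}\P[G_j\cap G_{j+1}^c]\le\gamma Q.
\]
By the claim for $j=J$, the output has error at most $a+\gamma Q\le\delta$.
\end{proof}

\section{Fan-In Two}\label{sec:two}

We now prove Theorem~\ref{thm:two}.

\subsection{Below the Threshold}

We use the two-level AND--OR amplifier familiar from~\cite{Va84}, with different error bounds for the two targets.

\begin{proposition}[AND--OR Restores]\label{prop:andor}
Let $\eps<\alpha$, $a_0=1/2$ and $a_1=1-1/\sqrt2$. Then the gadget $B=(z_1\wedge z_2)\vee(z_3\wedge z_4)$ is restoring with positive slack.
\end{proposition}

\begin{proof}
Put $e=\nu(1/4)=1/4+\eps/2$. Since $1/4+\alpha/2=a_1$ and $2a_1-a_1^2=1/2$, we have
\[
e<a_1,\qquad 2e-e^2<1/2.
\]

Let the target be $0$. An AND gate is wrong before the flip only if both inputs are wrong. So the AND gate with the exceptional leaf has error at most $\nu(1/4+D/2)\le e+D/2$, and the other has error at most $e$. The output then has error at most $\nu(2e-e^2)+D/2$.

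Let the target be $1$. The two AND gates have errors at most $\nu(1/2+D)=1/2+D$ and $\nu(1/2)=1/2$. The OR gate is wrong before the flip only if both are wrong. So the output has error at most $\nu(1/4+D/2)\le e+D/2$.

We may take $s=\min\{1/2-\nu(2e-e^2),\ a_1-e\}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
Apply Sections~\ref{sec:nu} and~\ref{sec:tuples} with this gadget. The leaves of $T_{f,d}$ are labeled by functions of at most $r$ variables, so it is an $r$-encoded formula. Its leaves are exact, and hence its output is accurate for $f(x)$. Applying $B$ to four separate copies gives error at most $1/2-s$ and depth at most $K_0d+2$.
\end{proof}

\subsection{Above the Threshold}

Assume from now on that $\alpha<\eps<1/2$. For $0<p<1$ write
\[
\lambda(p)=\ln\frac p{1-p},\qquad T(p)=\eps+\rho p,
\]
and
\[
\Gamma^+(p)=\max\{p^2,T(p^2)\},\qquad\Gamma^-(p)=\min\{p^2,T(p^2)\}.
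\]
If an AND gate has independent inputs equal to $1$ with probability $p$, then $\Gamma^\pm(p)$ are the extreme probabilities with which it can output $1$. They are attained at failure rates $0$ and $\eps$.

\begin{lemma}[Shift of the Log-Odds]\label{lem:cubic}
Let $\kappa=\sqrt2-1$. For all $0<p<1$,
\[
\lambda(\Gamma^-(p))\le\lambda(p)+\ln\kappa\le\lambda(\Gamma^+(p)).
\]
Both inequalities are strict unless $p=1/\sqrt2$.
\end{lemma}

\begin{proof}
We have $\alpha=\kappa^2/2$ and $1-2\alpha=2\kappa$. Let $q=\alpha+(1-2\alpha)p^2$. Expanding both sides verifies the identity
\begin{equation}\label{eq:cubic}
q(1-p)-\kappa p(1-q)=2\kappa^2\bigl(p-\tfrac12\bigr)^2\bigl(1-\sqrt2\,p\bigr).
\end{equation}
The left side has the sign of $\lambda(q)-\lambda(p)-\ln\kappa$. Also,
\begin{equation}\label{eq:square}
\lambda(p^2)=\lambda(p)+\ln\frac p{1+p},
\end{equation}
where $p/(1+p)$ is increasing and equals $\kappa$ at $p=1/\sqrt2$.

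If $p<1/\sqrt2$, then $\Gamma^-(p)=p^2$ and $\Gamma^+(p)=T(p^2)>q$, because $\eps>\alpha$. The first inequality follows strictly from \eqref{eq:square} and the second from \eqref{eq:cubic}.

If $p>1/\sqrt2$, then $\Gamma^-(p)=T(p^2)<q$ and $\Gamma^+(p)=p^2$. The first inequality follows strictly from \eqref{eq:cubic} and the second from \eqref{eq:square}.

At $p=1/\sqrt2$, all three quantities are zero.
\end{proof}

\paragraph{Separation}
Fix an encoded formula of fan-in $2$ and two inputs $x,x'$. For a node $w$, let $w(x)$ and $w(x')$ be its noiseless values. Let $I_w$ be the set of values of $\P[w=1]$ on input $x$ as the profile varies, and define $I'_w$ likewise for $x'$. These are compact intervals containing $w(x)$ and $w(x')$ respectively.

Define the \emph{separation} $\Phi(w)$ to be $0$ if the intervals meet. Otherwise let $\Phi(w)=\lambda(u)-\lambda(l)$, where $l<u$ are the endpoints of the gap between them, with $\lambda(0)=-\infty$ and $\lambda(1)=\infty$. In particular, $\Phi(w)=0$ when $w(x)=w(x')$. Negating a node, or exchanging $x$ and $x'$, does not change $\Phi$.

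Suppose that $w$ is a gate with $w(x)=0$ and $w(x')=1$. Making only $w$ noisy shows that $I_w\supseteq[0,\eps]$ and $I'_w\supseteq[1-\eps,1]$. This gives three facts.
\begin{enumerate}
\item[(a)] $\Phi(w)\le\Delta_0:=2\lambda(1-\eps)$.
\item[(b)] If $\Phi(w)\le\Delta$, there are $l\in I_w$ and $u\in I'_w$ with
\begin{equation}\label{eq:pair}
\eps\le l\le u\le1-\eps,\qquad\lambda(u)-\lambda(l)\le\Delta.
\end{equation}
If the intervals meet, take $l=u$.
\item[(c)] For any $l\in I_w$ and $u\in I'_w$ lying in $(0,1)$, we have $\Phi(w)\le\max\{0,\lambda(u)-\lambda(l)\}$.
\end{enumerate}

\begin{proposition}[Decay of the Separation]\label{prop:decay}
For every $0<\eta<\Delta_0$ there is $c=c(\eps,\eta)>0$ such that the following holds for all $\Delta\in[\eta,\Delta_0]$. Suppose that each input of a gate $w$ either has the same noiseless value on $x$ and $x'$, or is a gate of separation at most $\Delta$. Then $\Phi(w)\le\max\{0,\Delta-c\}$.
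\end{proposition}

\begin{proof}
Consider the compact set of triples $(l,u,\Delta)$ that satisfy \eqref{eq:pair} and $\eta\le\Delta\le\Delta_0$. We claim that for some $c>0$, on this set,
\begin{align}
\lambda(T(u))-\lambda(T(l))&\le\Delta-c,\label{eq:unary}\\
\lambda(\Gamma^-(u))-\lambda(\Gamma^+(l))&\le\Delta-c.\label{eq:binary}
\end{align}
By continuity, it is enough to show that both left sides are less than $\Delta$.

Since $T(p)$ is at least as close to $1/2$ as $p$ is, we have $(\lambda\circ T)'\le\rho\lambda'$. So the left side of \eqref{eq:unary} is at most $\rho\Delta$. By Lemma~\ref{lem:cubic}, the left side of \eqref{eq:binary} is less than $\lambda(u)-\lambda(l)\le\Delta$, unless $l=u=1/\sqrt2$. In that case it is $0<\Delta$. This proves the claim.

We may assume $w(x)\ne w(x')$. Call a node \emph{active} if its two noiseless values differ. By negating nodes and adjusting the gate $w$ accordingly, we may assume that $w$ and its active inputs are $0$ on $x$ and $1$ on $x'$.

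\smallskip\noindent\emph{One active input.}
Make the subformula at the other input, if there is one, noiseless. The gate then copies its active input. Choose $l,u$ for that input by (b), and let $w$ fail with probability $\eps$. Then $T(l)\in I_w$ and $T(u)\in I'_w$, and we conclude by (c) and \eqref{eq:unary}.

\smallskip\noindent\emph{Two active inputs.}
The gate maps $(0,0)$ to $0$ and $(1,1)$ to $1$, so it is a projection, an AND or an OR. A projection is treated as in the previous case. An OR becomes an AND after negating all three nodes and exchanging $x$ and $x'$.

For an AND, choose $l_i,u_i$ for input $i$ by (b), and put $l=\sqrt{l_1l_2}$ and $u=\sqrt{u_1u_2}$. The condition $\lambda(u)-\lambda(l)\le\Delta$ is equivalent to
\[
\ln u\le\Delta+\ln l-\ln\bigl(1+(e^\Delta-1)l\bigr).
\]
The right side is concave as a function of $\ln l$, so the condition passes to geometric means. Thus $l,u$ satisfy \eqref{eq:pair}.

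The two subformulas are disjoint. So their profiles can be chosen separately and their outputs are independent. Before the flip, $w$ can therefore be made to equal $1$ with probability $l^2$ on $x$, and with probability $u^2$ on $x'$. Choosing $\eps_w\in\{0,\eps\}$ separately for the two inputs gives $\Gamma^+(l)\in I_w$ and $\Gamma^-(u)\in I'_w$. We conclude by (c) and \eqref{eq:binary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Let $\eta=\min\{\Delta_0/2,\lambda(1-\delta)\}$, take $c$ from Proposition~\ref{prop:decay}, and put $m=\lceil\Delta_0/c\rceil$. We show that $n_0=r2^m$ suffices.

Suppose that an $r$-encoded formula $(\eps,\delta)$-computes a function $f$ that depends on more than $r2^m$ variables. At most $2^m$ leaves are within distance $m$ of the root. So $f$ depends on a variable $x_i$ that occurs in none of their labels. Choose $x,x'$ differing only in coordinate $i$, with $f(x)=0$ and $f(x')=1$.

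Every active node within distance $m$ of the root is a gate. By (a), Proposition~\ref{prop:decay} and induction on $j$, every node at distance $m-j$ has separation at most $\max\{\eta,\Delta_0-jc\}$. Hence the root has separation at most $\eta$.

On the other hand, correctness for all profiles means that the two intervals at the root lie in $[0,\delta]$ and $[1-\delta,1]$. Its separation is therefore at least $2\lambda(1-\delta)>\eta$, a contradiction.
\end{proof}

\section{Concluding remarks}

For odd fan-in, an upper bound on the failure rates is as good as exact knowledge of them, both for the formula threshold and for the order of the depth. The following questions remain open.
\begin{itemize}
\item What is the threshold for ordinary two-input formulas? We have shown only that it is at most $3/2-\sqrt2$. Encoded leaves are used in Theorem~\ref{thm:two}(ii) to supply the first level, because Proposition~\ref{prop:base} needs a three-input selector and the ability to amplify any small advantage.

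\item What is the threshold for even $k\ge4$? Theorem~\ref{thm:odd} and~\cite{ES03} place it between $\beta_{k-1}$ and $\beta_{k+1}$.

\item Can the size exponent in Theorem~\ref{thm:odd}(ii) be made independent of $\eps$? Ours grows as $\eps$ approaches $\beta_k$, since the near-unanimity gadget needs more inputs and we keep all tuples of that length.
\end{itemize}

\end{document}
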